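\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Corollary \ref{cor:hyp}}
\newtheorem*{introC}{Theorem \ref{thm:sc}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\FVol}{\operatorname{FVol}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of the coarse embedding theorem]{A short proof of the coarse embedding theorem for homological filling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
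We give a short proof of the theorem of Kropholler and Pengitore that top-dimensional homological filling functions are monotone under coarse embeddings. It consists of splitting one boundary map in the standard resolution and applying a nearest point projection. The argument needs only type $FP_n$ and a bound on cohomological dimension. We also recover the applications to hyperbolic groups and to small cancellation groups.
\end{abstract}

\maketitle

\section{Introduction}

The inclusion of one finitely generated group in another may distort word metrics badly, but it keeps close points close and distant points distant. Coarse embeddings are the maps that share these two properties.

\begin{definition}
A map $f\colon X\to Y$ of metric spaces is a \emph{coarse embedding} if
\[
\rho_-(d(x,x'))\leq d(f(x),f(x'))\leq \rho_+(d(x,x'))\qquad\text{for all }x,x'\in X,
\]
for some functions $\rho_\pm\colon\R\to\R$ that tend to $\infty$ at $\infty$.
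\end{definition}

The homological filling function $\Fill^n_G(\ell)$ of a group $G$ records how large an $n$-chain may be needed to bound an $(n-1)$-cycle of size at most $\ell$; see Definition \ref{def:fill}. We write $F\prec F'$ if $F(\ell)\leq CF'(C\ell+C)+C\ell+C$ for some $C$ and all $\ell$, and we write $\cd G$ for the integral cohomological dimension of $G$.

Gersten \cite{gersten} discovered that $\Fill^2_H\prec\Fill^2_G$ when $H\leq G$ are finitely presented and $\cd G=2$. Hanlon and Mart\'inez-Pedroza \cite{HMP} proved a version in higher dimensions, and other coefficient rings were treated in \cite{AMP,BKV}. The step from subgroups to coarse embeddings was taken by Kropholler and Pengitore.

\begin{theorem}[{\cite[Theorems 4.2 and 4.4]{KP}}]\label{thm:KP}
Let $n\geq 2$, and let $H$ be a group of type $F_n$ that coarsely embeds into $G$. Then $\Fill^n_H\prec\Fill^n_G$ in each of the following cases:
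\begin{enumerate}
\item $n=2$, and $G$ is finitely presented and has a $2$-dimensional $K(G,1)$;
\item $G$ has a finite $n$-dimensional $K(G,1)$.
\end{enumerate}
\end{theorem}

The purpose of this article is to give a simpler proof. It covers both cases at once, and it shows that cohomological dimension is enough, as it is for subgroups.

\begin{introA}
Let $n\geq 2$, and let $G$ and $H$ be groups of type $FP_n$ with $\cd G\leq n$. If $H$ coarsely embeds into $G$, then $\Fill^n_H\prec\Fill^n_G$.
\end{introA}

Here is the idea. We use chains whose simplices are tuples of group elements, so that any map of sets acts on chains without increasing their size. A cycle $w$ that comes from $H$ has two fillings in $G$. One, $u$, lies in $H$ but may be large. The other, $v$, is small but may stray far from $H$. Since $\cd G\leq n$, the boundary map has a $G$-equivariant section $s$, and
\[
(s\partial)u=sw=(s\partial)v.
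\]
By equivariance, the left side is near $H$ and the right side is small. So $sw$ is both, and moving its vertices to nearest points of $H$ gives the filling we want.

The proof in \cite{KP} is the only earlier one for coarse embeddings that we know. It enlarges a complex for $G$, skeleton by skeleton, until the $(n-1)$-skeleton of a complex for $H$ embeds. It then shows that the image of the latter complex is quasi-isometric to $H$, transports fillings across this quasi-isometry, and uses the uniqueness of top-dimensional fillings. Case (1) needs a further argument. One could shorten this by working with chain maps, as is done for quasi-isometries in \cite{BKV,weis}, but one would still have to build two non-equivariant chain maps and a homotopy by induction, with estimates at each stage. Our proof has no such construction and does not use quasi-isometry invariance. It also avoids the direct summand construction behind the subgroup theorems of \cite{HMP,AMP,BKV}. Its only outside ingredients are two textbook facts on projective resolutions, neither of which involves a metric or a norm.

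The individual tools are not new. The projectivity of the module of cycles drives the arguments of \cite{gersten,HMP,AMP,BKV}, and the section $s$ takes over the role of uniqueness of fillings in \cite[Lemma 3.3]{KP}. Filtering tuples by diameter is the usual Rips construction. Margolis \cite{margolis} uses the bounded displacement of equivariant splittings in his theory of coarse cohomological dimension, and Heim and Thomas \cite{HT} study isoperimetric inequalities in his framework. Our contribution is to combine these tools through the displayed identity.

As in \cite{KP}, the case $n=2$ has a consequence for hyperbolic groups.

\begin{introB}
A finitely presented group that coarsely embeds into a hyperbolic group $G$ with $\cd G\leq 2$ is hyperbolic.
\end{introB}

A lifting argument then recovers \cite[Theorem 5.6]{KP}.

\begin{introC}
Let $G=\langle A\mid R\rangle$ be a $C'(1/6)$ presentation with $A$ finite and with no proper powers in $R$. Every finitely presented group that coarsely embeds into $G$ is hyperbolic.
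\end{introC}

\subsection{Structure of the article}
Section \ref{sec:embedding} replaces a coarse embedding by an inclusion with a retraction. Section \ref{sec:filling} recalls filling functions and the standard resolution. The main theorem is proved in Section \ref{sec:main} and applied to small cancellation groups in Section \ref{sec:sc}. Two questions are discussed in Section \ref{sec:questions}.

\section{An embedding lemma}\label{sec:embedding}

All groups are finitely generated and carry left-invariant word metrics. A \emph{thickening} of a group $\Gamma$ is a set $V=\Gamma\times\{1,\dots,m\}$ with the metric
\[
d_V((g,i),(g',i'))=d_\Gamma(g,g')+|i-i'|.
\]
Balls in $V$ are finite, and $\Gamma$ acts freely and isometrically on $V$ with finitely many orbits. Taking $m=1$ gives $\Gamma$ itself. Multiplying by a finite set is a standard way to make a coarse embedding injective; compare \cite{shalom}.

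\begin{lemma}\label{lem:retract}
Let $f\colon H\to G$ be a coarse embedding. Then $H$ can be identified with a subset of a thickening $V$ of $G$, and there is a map $r\colon V\to H$ fixing $H$ pointwise, such that for every $D$ there is $D'$ with the following properties.
\begin{enumerate}
\item If $x,x'\in H$ and $d_H(x,x')\leq D$, then $d_V(x,x')\leq D'$.
\item If $y,y'\in V$ are within $D$ of each other and of $H$, then $d_H(r(y),r(y'))\leq D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho_-\to\infty$, the fibers of $f$ have uniformly bounded diameter, and hence at most $m$ elements for some $m$. Numbering the points of each fiber lifts $f$ to an injection of $H$ into $V=G\times\{1,\dots,m\}$, for which
\[
\rho_-(d_H(x,x'))\leq d_V(x,x')\leq\rho_+(d_H(x,x'))+m.
\]
This gives (1), as $d_H$ takes integer values. Let $r(y)$ be a point of $H$ nearest to $y$. In (2) we have $\rho_-(d_H(r(y),r(y')))\leq d_V(r(y),r(y'))\leq 3D$, which bounds $d_H(r(y),r(y'))$.
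\end{proof}

\section{Homological filling functions}\label{sec:filling}

A \emph{based $\Gamma$-module} is a free abelian group with a basis that $\Gamma$ permutes freely. It is thus a free $\Z\Gamma$-module. We call the basis elements \emph{cells} and put $|\sum a_e e|=\sum|a_e|$. A group $\Gamma$ is of \emph{type $FP_n$} if the trivial module $\Z$ has a resolution $P$ by based $\Gamma$-modules in which $P_0,\dots,P_n$ have finitely many orbits of cells.

\begin{definition}\label{def:fill}
Let $n\geq 2$ and let $P$ be such a resolution. A \emph{filling} of a cycle $z\in P_{n-1}$ is a chain $c\in P_n$ with $\partial c=z$, and $\FVol(z)$ is the least norm of a filling. Set
\[
\Fill^n_\Gamma(\ell)=\sup\{\FVol(z)\mid z\in P_{n-1},\ \partial z=0,\ |z|\leq\ell\}.
\]
\end{definition}

If $\Gamma$ is of type $F_n$, we may take $P$ to be the cellular chain complex of the universal cover of a $K(\Gamma,1)$ with finite $n$-skeleton. This gives the function studied in \cite{KP}. Different resolutions give equivalent functions \cite{HMP}, but we will not need this, as our proof applies to any choice.

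Let $V$ be a thickening of $\Gamma$. Let $S_i(V)$ be the based $\Gamma$-module whose cells, called \emph{simplices}, are all tuples $(y_0,\dots,y_i)\in V^{i+1}$, and put
\[
\partial(y_0,\dots,y_i)=\sum_j(-1)^j(y_0,\dots,\widehat{y_j},\dots,y_i).
\]
Coning to a point contracts the augmented complex, so $S(V)$ is a free resolution of $\Z$. For $V=\Gamma$ it is the standard resolution. A map of sets $r$, applied to each entry, induces a chain map $r_*$ with $|r_*c|\leq|c|$.

The \emph{vertices} of a chain are the entries of the simplices occurring in it, and its \emph{width} is the largest diameter of one of these simplices. Since $V$ has finite balls and finitely many orbits, there are finitely many orbits of $i$-simplices of diameter at most $D$. Hence the next lemma applies to the chains of width at most $D$ in $S_i(V)$, as well as to $P_0,\dots,P_n$. Its first part is well known; see \cite[Lemma 2.3]{BKV}.

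\begin{lemma}\label{lem:orbits}
Let $T\colon M\to N$ be an equivariant homomorphism of based $\Gamma$-modules, and let $M_0\subseteq M$ be spanned by finitely many orbits of cells. There is a constant $K$ such that, for all $c\in M_0$:
\begin{enumerate}
\item $|Tc|\leq K|c|$;
\item if $N=S_j(V)$, then $Tc$ has width at most $K$;
\item if $M=N=S_j(V)$, then every vertex of $Tc$ is within $K$ of a vertex of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $K$ large enough for one cell from each of the finitely many orbits. It then works for all cells of $M_0$ by equivariance, and for all $c\in M_0$ by linearity.
\end{proof}

We now state the two facts that we need from homological algebra. First, any two projective resolutions of $\Z$ over $\Z\Gamma$ are chain homotopy equivalent \cite[Theorem I.7.5]{brown}. So there are equivariant chain maps $\alpha\colon P\to S(V)$ and $\beta\colon S(V)\to P$, and equivariant homotopies $h$ on $P$ and $k$ on $S(V)$, such that
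\begin{equation}\label{eq:homotopy}
z=\beta\alpha z+\partial hz\qquad\text{and}\qquad w=\alpha\beta w+\partial kw
\end{equation}
for all cycles $z\in P_{n-1}$ and $w\in S_{n-1}(V)$. These identities are the usual means of moving fillings between resolutions, as in \cite[Lemma 2.12]{BKV}.

Second, if $\cd\Gamma\leq n$, then the $(n-1)$-cycles of any projective resolution of $\Z$ form a projective $\Z\Gamma$-module \cite[Lemma VIII.2.1]{brown}. In that case the surjection $\partial$ from $S_n(V)$ onto the $(n-1)$-cycles of $S(V)$ splits. That is, there is an equivariant homomorphism $s$ from these cycles to $S_n(V)$ with
\begin{equation}\label{eq:section}
\partial sw=w.
\end{equation}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n\geq 2$, and let $G$ and $H$ be groups of type $FP_n$ with $\cd G\leq n$. If $H$ coarsely embeds into $G$, then $\Fill^n_H\prec\Fill^n_G$.
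\end{theorem}

\begin{proof}
Take $H\subseteq V$ and $r$ from Lemma \ref{lem:retract}, so that $S(H)$ is a subcomplex of $S(V)$. Let $P$ and $Q$ be the resolutions defining $\Fill^n_H$ and $\Fill^n_G$. As in \eqref{eq:homotopy}, fix $H$-equivariant maps $\alpha,\beta,h$ for $P$ and $S(H)$, and $G$-equivariant maps $\alpha',\beta',k'$ for $Q$ and $S(V)$. Fix a $G$-equivariant section $s$ as in \eqref{eq:section}. Below, the constants $K_i$ and the bounds implicit in the word ``bounded'' depend only on these choices.

Let $z\in P_{n-1}$ be a cycle with $|z|\leq\ell$, and let $c\in P_n$ be any filling of $z$. Put
\[
w=\alpha z,\qquad u=\alpha c.
\]
Then $\partial u=w$, and all vertices of $u$ and $w$ lie in $H$. By Lemma \ref{lem:orbits}, $|w|\leq K_1\ell$ and both chains have bounded width in $H$. By Lemma \ref{lem:retract}(1), they have bounded width in $V$ too.

It follows from Lemma \ref{lem:orbits} that the cycle $\beta'w\in Q_{n-1}$ has norm at most $K_2\ell$. Let $b\in Q_n$ be a filling of it of least norm, and put
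\[
v=\alpha'b+k'w.
\]
Then $\partial v=w$ by \eqref{eq:homotopy}. By Lemma \ref{lem:orbits}, the chain $v$ has bounded width and
\[
|v|\leq K_3\bigl(\Fill^n_G(K_2\ell)+\ell\bigr).
\]

Now apply Lemma \ref{lem:orbits} to the $G$-equivariant map $s\partial\colon S_n(V)\to S_n(V)$. Since $sw=(s\partial)v$, we have $|sw|\leq K_4|v|$. Since also $sw=(s\partial)u$, the chain $sw$ has bounded width and its vertices are at bounded distance from $H$. By Lemma \ref{lem:retract}(2), $r_*sw$ therefore has bounded width in $H$, so Lemma \ref{lem:orbits} gives
\[
|\beta r_*sw|\leq K_5|r_*sw|\leq K_5K_4|v|\qquad\text{and}\qquad |hz|\leq K_5\ell.
\]

Finally, $r_*w=w$ because $r$ fixes $H$. Hence
\[
\partial(\beta r_*sw+hz)=\beta r_*w+\partial hz=\beta\alpha z+\partial hz=z,
\]
and so $\FVol(z)\leq K_5K_4K_3\bigl(\Fill^n_G(K_2\ell)+\ell\bigr)+K_5\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KP}]
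In both cases $G$ and $H$ are of type $F_n$, hence of type $FP_n$, and $G$ has an $n$-dimensional $K(G,1)$, hence $\cd G\leq n$. So Theorem \ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:hyp}
A finitely presented group that coarsely embeds into a hyperbolic group $G$ with $\cd G\leq 2$ is hyperbolic.
\end{corollary}

\begin{proof}
Among finitely presented groups, the hyperbolic ones are those with $\Fill^2(\ell)\prec\ell$ \cite[Theorem 5.2]{gersten}. Apply Theorem \ref{thm:main} with $n=2$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} uses only that the norm on the coefficients is subadditive and submultiplicative. It therefore works over any normed ring in the sense of \cite{BKV}, with $FP_n$ and $\cd$ taken over that ring and with $|b|$ chosen within $1$ of the infimum.

If the embedding is a quasi-isometry, then all of $V$ is at bounded distance from $H$. We can then use $v$ in place of $sw$, and no hypothesis on dimension is needed. So $\Fill^n$ over any normed ring is a quasi-isometry invariant of groups of type $FP_n$ over that ring. This was conjectured in \cite{BKV}, and proved by Weis \cite{weis} for discrete norms and, more generally, under a finiteness assumption on the filling functions.
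\end{remark}

\section{Small cancellation groups}\label{sec:sc}

It is a familiar fact that a homomorphism from a finitely presented group to $\langle A\mid R\rangle$ lifts to a finite subpresentation. Coarse embeddings behave in the same way.

\begin{lemma}\label{lem:lift}
Let $G=\langle A\mid R\rangle$ with $A$ finite, let $H$ be finitely presented, and let $f\colon H\to G$ be a coarse embedding. Then $H$ coarsely embeds into $G_0=\langle A\mid R_0\rangle$ for some finite $R_0\subseteq R$.
\end{lemma}

\begin{proof}
We use the word metrics given by $A$ and by a finite presentation of $H$, with Cayley $2$-complex $X$. For some $L\geq 1$, we can label each oriented edge of $X$, from $x$ to $x'$ say, by a word of length at most $L$ representing $f(x)^{-1}f(x')$, so that opposite orientations get inverse words. The boundaries of the $2$-cells then read words of bounded length that are trivial in $G$. There are finitely many such words, so they are all trivial in $G_0$ for some finite $R_0$.

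Since $X$ is simply connected, the label of a path from $1$ to $x$ defines an element $f_0(x)\in G_0$ that does not depend on the path. Any path from $x$ to $x'$ has a label representing $f_0(x)^{-1}f_0(x')$ in $G_0$ and $f(x)^{-1}f(x')$ in $G$. Hence
\[
d_G(f(x),f(x'))\leq d_{G_0}(f_0(x),f_0(x'))\leq L\,d_H(x,x'),
\]
and $f_0$ is a coarse embedding.
\end{proof}

\begin{theorem}\label{thm:sc}
Let $G=\langle A\mid R\rangle$ be a $C'(1/6)$ presentation with $A$ finite and with no proper powers in $R$. Every finitely presented group that coarsely embeds into $G$ is hyperbolic.
\end{theorem}

\begin{proof}
The hypotheses pass to subpresentations, so by Lemma \ref{lem:lift} we may assume that $R$ is finite. Then $G$ is hyperbolic, by Greendlinger's lemma \cite[Theorem V.4.5]{LS}, and has an aspherical presentation complex \cite{CCH}, so that $\cd G\leq 2$. Now use Corollary \ref{cor:hyp}.
\end{proof}

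\section{Further Questions}\label{sec:questions}

For an injective map, the lower bound $\rho_-$ enters our argument only through Lemma \ref{lem:retract}(2). That statement can fail for Lipschitz injections, so the argument does not settle the following form of \cite[Question 6.1]{KP}.

\begin{ques}
Does Theorem \ref{thm:main} remain true for Lipschitz injections $H\to G$?
\end{ques}

The equivariance of $s$ served only to show that $s\partial$ has bounded displacement and bounded norm on chains of bounded width. The coarse cohomological dimension of \cite{margolis} is defined using maps with the first property, which need not have the second.

\begin{ques}
Does Theorem \ref{thm:main} remain true if $G$ only has coarse cohomological dimension at most $n$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AMP}
S.~Arora and E.~Mart\'inez-Pedroza.
\newblock Subgroups of word hyperbolic groups in rational dimension 2.
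\newblock {\em Groups Geom. Dyn.}, 15(1):83--100, 2021.

\bibitem{BKV}
S.~Bader, R.~Kropholler, and V.~Vankov.
\newblock Subgroups of word hyperbolic groups in dimension 2 over arbitrary rings.
\newblock {\em J. Lond. Math. Soc. (2)}, 112(1):e70230, 2025.

\bibitem{brown}
K.~S. Brown.
\newblock {\em Cohomology of groups}, volume 87 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, 1982.

\bibitem{CCH}
I.~M. Chiswell, D.~J. Collins, and J.~Huebschmann.
\newblock Aspherical group presentations.
\newblock {\em Math. Z.}, 178(1):1--36, 1981.

\bibitem{gersten}
S.~M. Gersten.
\newblock Subgroups of word hyperbolic groups in dimension 2.
\newblock {\em J. London Math. Soc. (2)}, 54(2):261--283, 1996.

\bibitem{HMP}
R.~G. Hanlon and E.~Mart\'inez-Pedroza.
\newblock A subgroup theorem for homological filling functions.
\newblock {\em Groups Geom. Dyn.}, 10(3):867--883, 2016.

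\bibitem{HT}
P.~Heim and W.~Thomas.
\newblock Quasimorphisms and Poincar\'e duality in dimension 3.
\newblock arXiv:2606.18034, 2026.

\bibitem{KP}
R.~Kropholler and M.~Pengitore.
\newblock A coarse embedding theorem for homological filling functions.
\newblock arXiv:2008.11090, 2020.

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp.
\newblock {\em Combinatorial group theory}.
\newblock Classics in Mathematics. Springer-Verlag, Berlin, 2001.

\bibitem{margolis}
A.~Margolis.
\newblock Coarse homological invariants of metric spaces.
\newblock arXiv:2411.04745, 2024.

\bibitem{shalom}
Y.~Shalom.
\newblock Harmonic analysis, cohomology, and the large-scale geometry of amenable groups.
\newblock {\em Acta Math.}, 192(2):119--185, 2004.

\bibitem{weis}
J.~Weis.
\newblock Quasi-isometry invariance of discrete higher filling functions.
\newblock arXiv:2601.15140, 2026.

\end{thebibliography}

\end{document}
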